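\documentclass{amsart}
\usepackage{amssymb}

\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\F{\mathbf{F}}
\def\C{\mathbf{C}}
\def\X{\mathfrak{X}}
\def\m{\mathfrak{m}}
\def\ph{\varphi}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\we{\wedge}
\def\p{\partial}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Formal deformations of Jacobian Poisson structures]
{Formal deformations of Jacobian Poisson structures in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the formal deformations of the Poisson structure defined on affine $n$-space by $n-2$ polynomials. Our hypothesis concerns their common level sets, and requires neither homogeneity nor isolated singularities. We show that all deformations are again Jacobian if and only if the period map has corank at most one. This condition holds for every weight homogeneous isolated complete intersection singularity without linear terms when $n\leq4$, and for the generic homogeneous one in every dimension. Arbitrary terms of lower degree may be added. In these cases we obtain a family which contains each equivalence class of deformations exactly once. This covers the Sklyanin bracket and the three-dimensional case left open by Pichereau. We also determine which weight homogeneous polynomials in three variables give unobstructed Poisson structures.
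\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bracket of two observables in classical mechanics is the model for a \emph{Poisson structure} on a commutative algebra $\A$: a Lie bracket $\pi_0$ which is a derivation in each argument. A \emph{formal deformation} of $\pi_0$ is a Poisson structure
$$\pi_*=\pi_0+\pi_1\nu+\pi_2\nu^2+\cdots$$
on $\A[[\nu]]$, and an \emph{$m$-th order deformation} is the same object modulo $\nu^{m+1}$. Two deformations are \emph{equivalent} if they are related by an automorphism, linear over power series in $\nu$, which is the identity modulo $\nu$. By Kontsevich's theorem \cite{Ko}, their equivalence classes also describe the quantizations of $\pi_0$.

For a given $\pi_0$, one would like to know:
\begin{itemize}
\item whether every deformation of finite order extends;
\item whether the Casimirs survive;
\item whether some formula produces each equivalence class exactly once.
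\end{itemize}
These questions are governed by the Poisson cohomology $H^\bullet$ of $\pi_0$. The choices at each order lie in $H^2$, the obstructions lie in $H^3$, and repetitions come from $H^1$.

Let $\F$ be a field of characteristic zero and $\A=\F[x_1,\dots,x_n]$, with $n=p+2\geq3$. A polynomial map $\ph=(\ph_1,\dots,\ph_p)$ defines the \emph{Jacobian} Poisson structure $\pi_\ph$ by
$$\pi_\ph[G,G']\;dx_1\we\dots\we dx_n=dG\we dG'\we d\ph_1\we\dots\we d\ph_p .$$
We call a deformation of $\pi_\ph$ \emph{Jacobian} if it equals $\chi\,\pi_\Phi$, with $\chi\equiv1$ and $\Phi\equiv\ph$ modulo $\nu$.

Pichereau \cite[Proposition 3.3]{P2} treated the case where $n=3$ and $\ph$ is weight homogeneous with an isolated singularity. Using the cohomology computed in \cite{P1}, she gave a family of Jacobian deformations which meets every equivalence class. She showed that it has no repetitions when the degree of $\ph$ differs from the sum of the weights. In the remaining case it does have repetitions, and no system of representatives was given; see also \cite{P3}.

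Poisson cohomology has also been computed for the Sklyanin bracket \cite{TP} and for further potentials in three variables \cite{HTWZ}. For the Lefschetz singularity, Toussaint and Zeiser \cite{TZ} computed it and exhibited deformations of higher rank. A normal form for deformations of the Whitney umbrella appears in \cite{LMPZ}. For germs of foliations, the persistence of first integrals goes back to Malgrange \cite{Ma} and is developed in \cite{CL,CS,MZ}. In that setting the dimension of the leaves is fixed in advance.

\smallskip
In Section \ref{sec:gen} we show how to remove the repetitions from a family of deformations of any Poisson algebra. In Section \ref{sec:jac} we apply this to $\pi_\ph$. Let $R=\F[t_1,\dots,t_p]$ act on $\A$ by $t_i\mapsto\ph_i$, and let $K$ be its field of fractions. We say that $\ph$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] every fibre of $\ph$ over $\overline\F$ is a reduced and irreducible surface;
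\item[(A2)] every closed algebraic $1$-form on the generic fibre $\Spec(\A\otimes_RK)$ is exact.
\end{enumerate}
Over $\C$, condition (A2) says that the general fibre has first Betti number zero. Let $\rho(\ph)$ be the rank of the $R$-module $H^1$. It is the corank of the period map of the symplectic forms of the fibres (Remark \ref{rem:period}).

Linearizing $\chi\pi_\Phi$ gives the $2$-cocycles
\begin{equation}\label{eq:J}
J(h,g)=h\,\pi_\ph+\sum_{i=1}^p\pi_{(\ph_1,\dots,\ph_{i-1},g_i,\ph_{i+1},\dots,\ph_p)},
\qquad (h,g)\in\A\oplus\A^p .
\end{equation}
Let $H_J\subset H^2$ be the space of their classes. Choose an $\F$-linear map $\sigma=(h,g):H_J\to\A\oplus\A^p$ such that $J\sigma(a)$ represents $a$. To a sequence $\ba=(a_m)_{m\geq1}$ in $H_J$ we attach
\begin{equation}\label{eq:family}
\pi_*^\ba=\chi\,\pi_\Phi,\qquad
\chi=1+\sum_{m\geq1}h(a_m)\nu^m,\qquad
\Phi=\ph+\sum_{m\geq1}g(a_m)\nu^m .
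\end{equation}
We call $\ba$ \emph{reduced} if each $a_m$ lies in a fixed complement of a subspace $W_m\subset H_J$. This subspace is determined by $a_1,\dots,a_{m-1}$ and is defined in Paragraph \ref{par:W}.

\begin{thm}\label{thm:A}
Let $\ph$ be admissible.
\begin{enumerate}
\item[(a)] For a formal or finite order deformation $\pi_*$ of $\pi_\ph$, the following are equivalent: $\pi_*$ is Jacobian; $\pi_*\we\pi_*=0$; every Casimir of $\pi_\ph$ extends to a Casimir of $\pi_*$.
\item[(b)] All formal deformations of $\pi_\ph$ are Jacobian if and only if $\rho(\ph)\leq1$. In that case $H_J=H^2$, and every deformation of finite order extends to a formal one.
\item[(c)] For every Jacobian formal deformation $\pi_*$ there is exactly one reduced $\ba$ such that $\pi_*$ and $\pi_*^\ba$ are equivalent modulo every power of $\nu$. They are equivalent as formal deformations if $H_J$ is a finitely generated $R$-module or if $\rho(\ph)=0$. In the latter case every sequence is reduced.
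\end{enumerate}
\end{thm}

We then make this explicit for the natural generalization of Pichereau's polynomials. Give the variables positive integer weights $w_1,\dots,w_n$. Let $f_i$ be the part of highest degree of $\ph_i$, and $d_i$ its degree. Put
$$\m=(x_1,\dots,x_n),\qquad S=\A/(f_1,\dots,f_p),\qquad \kappa=\sum d_i-\sum w_j .$$
We say that $\ph$ is \emph{of isolated type} if all $f_i$ lie in $\m^2$ and $\Spec S$ is a surface which is smooth away from the origin. No condition is imposed on the terms of lower degree.

\begin{thm}\label{thm:B}
Let $\ph$ be of isolated type.
\begin{enumerate}
\item[(a)] The map $\ph$ is admissible, and $H_J$ is generated over $R$ by the finitely many classes of Proposition \ref{prp:gens}. Hence the $\pi_*^\ba$ with $\ba$ reduced represent each equivalence class of Jacobian deformations exactly once.
\item[(b)] These are all the equivalence classes of formal deformations in each of the following cases:
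\begin{itemize}
\item $n\leq4$;
\item $\kappa\leq0$, or $\gcd(d_1,\dots,d_p)$ does not divide $\kappa$;
\item $d_1<\dots<d_p$ and the fibre $f^{-1}(0,\dots,0,1)$ is smooth;
\item all $w_j=1$ and $f$ is generic, for any $n$ and any degrees $d_i\geq2$.
\end{itemize}
\item[(c)] Suppose that $\ph=f$ and $\kappa=0$. Then $H^2$ is a free $R$-module with a homogeneous basis $(\theta_j)$. Take $\sigma$ degree preserving, and fix a monomial order on the monomials $t^I\theta_j$. Each equivalence class of formal deformations contains $\pi_*^\ba$ for exactly one sequence $\ba$ of one of the following two kinds:
\begin{itemize}
\item every $a_m$ is homogeneous of degree $0$;
\item there is a first term $a_N$ which is not, and no $a_m$ with $m>N$ contains a multiple of the largest monomial of non-zero degree of $a_N$.
\end{itemize}
\end{enumerate}
\end{thm}

For $n=3$, part (c) is the case left open in \cite{P2}. For $n=4$, it applies to the Sklyanin bracket, where $f$ is a pair of quadrics.

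In dimension three one always has $\rho\leq1$. Our last result shows that admissibility is then the exact replacement for the hypothesis of an isolated singularity.

\begin{thm}\label{thm:C}
For a non-constant $\ph\in\F[x_1,x_2,x_3]$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\ph$ is admissible;
\item[(ii)] the generic fibre is geometrically connected and satisfies \emph{(A2)};
\item[(iii)] every first order deformation of $\pi_\ph$ is Jacobian.
\end{enumerate}
If $\ph$ is weight homogeneous, with arbitrary singularities, they are also equivalent to:
\begin{enumerate}
\item[(iv)] every first order deformation of $\pi_\ph$ extends to the second order.
\end{enumerate}
\end{thm}

\section{Conditions for a system of representatives without repetitions}\label{sec:gen}

In this section $(\A,\pi_0)$ is any Poisson algebra over $\F$. We extend \cite[Proposition 1.1]{P2}, whose uniqueness statement requires $H^1=0$. The method is borrowed from the theory of unique normal forms of vector fields \cite{Ba}.

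\subsection{Preliminaries}
We write $\X^k$ for the space of skew-symmetric $k$-derivations of $\A$, and $[\cdot\,,\cdot]$ for the Schouten bracket. For $V\in\X^1$, the map $[V,\cdot]$ is the Lie derivative. The cohomology of $(\X^\bullet,[\cdot\,,\pi_0])$ is $H^\bullet$, and $\cl(Q)$ is the class of a cocycle $Q$. The differential is linear over the algebra $H^0$ of Casimirs. The $1$-cocycles are the \emph{Poisson vector fields}, and the $1$-coboundaries are the \emph{Hamiltonian} fields $X_g=\pi_0[g,\cdot]$.

If two deformations agree modulo $\nu^m$, their coefficients of $\nu^m$ differ by a cocycle. The deformations equivalent to $\pi_*$ are the $e^{\ad_\xi}\pi_*$ with $\xi\in\nu\X^1[[\nu]]$, both formally and at finite order \cite[Lemma 2.1]{P2}.

\subsection{Equivalence at a given order}\label{par:W}
For $m\geq1$, let $W_m(\pi_*)\subset H^2$ be the space of classes $\cl(Q)$ such that
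\begin{equation}\label{eq:W}
[\xi,\pi_*]\equiv\nu^mQ \pmod{\nu^{m+1}}\qquad\text{for some }\xi\in\nu\X^1[[\nu]].
\end{equation}
Such a $Q$ is a cocycle, because $[[\xi,\pi_*],\pi_*]=0$. Adding terms $\nu^mV$ to $\xi$ produces all the representatives of its class.

\begin{lma}\label{lma:W}
Let $\pi_*$ be a formal deformation of $\pi_0$.
\begin{enumerate}
\item[(a)] The space $W_m(\pi_*)$ depends only on the equivalence class of $\pi_*$ modulo $\nu^m$, and $W_m(\pi_*)\subset W_{m+1}(\pi_*)$.
\item[(b)] A deformation $\pi_*'$ which agrees with $\pi_*$ modulo $\nu^m$ is equivalent to it modulo $\nu^{m+1}$ if and only if $\cl(\pi_m'-\pi_m)\in W_m(\pi_*)$.
\item[(c)] If every Casimir of $\pi_0$ extends to $\pi_*$, then $W_m(\pi_*)$ is an $H^0$-module.
\item[(d)] If $H^1=0$, then $W_m(\pi_*)=0$.
\end{enumerate}
\end{lma}

\begin{proof}
Condition (\ref{eq:W}) involves $\pi_*$ only modulo $\nu^m$, and applying an equivalence to it leaves $Q$ unchanged. Replacing $\xi$ by $\nu\xi$ completes the proof of (a). Multiplying $\xi$ by a Casimir of $\pi_*$ proves (c). Since
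$$e^{\ad_\xi}\pi_*-\pi_*=\bigl(1+\tfrac12\ad_\xi+\cdots\bigr)[\xi,\pi_*],$$
the left side has the same lowest term as $[\xi,\pi_*]$, which gives (b).

For (d), suppose that $\xi$ in (\ref{eq:W}) starts with $\nu^k\xi_k$, where $k<m$. Then $\xi_k$ is a cocycle, so $\xi_k=X_g$. Subtracting $\nu^k\pi_*[g,\cdot]$ raises the order of $\xi$ without changing $[\xi,\pi_*]$. Once the order is at least $m$, we see that $Q$ is a coboundary.
\end{proof}

\subsection{Reduced deformations}
Let $\D$ be a set of formal deformations which is stable under equivalence, and let $H\subset H^2$ be a subspace. Suppose given $\pi_*^\ba\in\D$ for every sequence $\ba$ in $H$, and assume that:
\begin{enumerate}
\item[(D1)] if $\pi_*,\pi_*'\in\D$ agree modulo $\nu^m$, then $\cl(\pi_m'-\pi_m)\in H$;
\item[(D2)] if $a_j=b_j$ for $j<m$, then $\pi_*^\ba\equiv\pi_*^\bb$ modulo $\nu^m$ and $\cl(\pi_m^\ba-\pi_m^\bb)=a_m-b_m$.
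\end{enumerate}
By (D1), $W_m(\pi_*)\subset H$ for all $\pi_*\in\D$. Fix a complement $W^c$ of every subspace $W$ of $H$. We call $\ba$ \emph{reduced} if $a_m\in W_m(\pi_*^\ba)^c$ for all $m$.

\begin{prp}\label{prp:normal}
For every $\pi_*\in\D$ there is a unique reduced $\ba$ such that $\pi_*$ and $\pi_*^\ba$ are equivalent modulo every power of $\nu$. The terms $a_1,\dots,a_m$ are a complete invariant of the class of $\pi_*$ modulo $\nu^{m+1}$. If the chain $W_m(\pi_*)$ is stationary, then $\pi_*$ is equivalent to $\pi_*^\ba$.
\end{prp}

\begin{proof}
Start with $\pi_*^{(1)}=\pi_*$. Suppose that $\pi_*^{(m)}$ is equivalent to $\pi_*$ and agrees modulo $\nu^m$ with $\pi_*^\bb$, where $\bb=(a_1,\dots,a_{m-1},0,\dots)$. By (D1) we can write
$$\cl(\pi^{(m)}_m-\pi^\bb_m)=a_m+w,\qquad a_m\in W_m(\pi_*)^c,\quad w\in W_m(\pi_*).$$
By (D2) and Lemma \ref{lma:W}, some $\pi_*^{(m+1)}=e^{\ad_{\eta_m}}\pi_*^{(m)}$ agrees modulo $\nu^{m+1}$ with the deformation attached to $(a_1,\dots,a_m,0,\dots)$. This constructs a reduced $\ba$.

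Suppose that $W_m(\pi_*)=W_N(\pi_*)$ for all $m\geq N$. Then $w\in W_N(\pi_*^{(m)})$, so $\eta_m$ can be chosen divisible by $\nu^{m-N+1}$. The products $e^{\eta_m}\cdots e^{\eta_1}$ then converge $\nu$-adically to an equivalence from $\pi_*$ to $\pi_*^\ba$.

Finally, let two reduced sequences $\ba,\bb$ first differ at the index $m$. They have the same space $W_m$, and $a_m-b_m$ is a non-zero element of $W_m^c$. By Lemma \ref{lma:W}(b), $\pi_*^\ba$ and $\pi_*^\bb$ are not equivalent modulo $\nu^{m+1}$.
\end{proof}

\subsection{The case where $H^1$ has one generator}

\begin{prp}\label{prp:rankone}
Suppose that $H^0$ is a domain, that $H^1$ is generated over $H^0$ by the class of a vector field $e$, and that $H^2$ is torsion free. Let $\pi_*$ be a deformation to which all Casimirs extend.
\begin{enumerate}
\item[(a)] If $[e,\pi_*]=0$, then $W_m(\pi_*)=0$ for all $m$.
\item[(b)] If $[e,\pi_*]\equiv\nu^N\Theta$ modulo $\nu^{N+1}$, with $\cl(\Theta)\neq0$, then $W_m(\pi_*)=0$ for $m\leq N$ and $W_m(\pi_*)=H^0\cl(\Theta)$ for $m>N$.
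\end{enumerate}
\end{prp}

\begin{proof}
Put $N=\infty$ and $\Theta=0$ in case (a). For $r\in H^0$, let $\tilde r$ be a Casimir of $\pi_*$ extending $r$, with $\tilde0=0$. Taking $\xi=\nu^{m-N}\tilde re$ shows that $r\cl(\Theta)\in W_m(\pi_*)$ for $m>N$.

Define $W_m^k$ by (\ref{eq:W}), with $\xi$ required to be divisible by $\nu^k$. We claim that $W_m^k\subset H^0\cl(\Theta)$, and that $W_m^k=0$ if $m<k+N$. The case $k=1$ will finish the proof.

We use induction on $m-k$, the claim being clear for $m\leq k$. Let $k<m$, and let $\xi=\nu^k\xi_k+\cdots$ satisfy (\ref{eq:W}). Then $\xi_k=X_g+re$. The field $\xi'=\xi-\nu^k(\pi_*[g,\cdot]+\tilde re)$ is divisible by $\nu^{k+1}$, and
$$[\xi',\pi_*]=[\xi,\pi_*]-\nu^k\tilde r\,[e,\pi_*].$$
If $m<k+N$, this gives $\cl(Q)\in W_m^{k+1}=0$. If $m=k+N$, it gives $\cl(Q)-r\cl(\Theta)\in W_m^{k+1}=0$. If $m>k+N$, it gives $r\cl(\Theta)\in W_{k+N}^{k+1}=0$. In this last case $r=0$, so $\cl(Q)\in W_m^{k+1}\subset H^0\cl(\Theta)$.
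\end{proof}

\section{Formal deformations of Jacobian Poisson structures}\label{sec:jac}

\subsection{Poisson structures associated to a polynomial map}
From now on $\A=\F[x_1,\dots,x_n]$ and $\pi_0=\pi_\ph$. It is classical that every $\chi\pi_\Phi$ is a Poisson structure, that the $\Phi_i$ are Casimirs for it, and that its exterior square vanishes. Linearizing these facts shows that $J(h,g)$ is a cocycle and that
\begin{equation}\label{eq:contract}
J(h,g)[\ph_i,\cdot]=-X_{g_i},\qquad J(h,g)\we\pi_\ph=0 .
\end{equation}
Taking the Lie derivative of the definition of $\pi_\ph$ gives
\begin{equation}\label{eq:lambda}
[V,\pi_\ph]=J(\lambda(V)),\qquad\text{where }\lambda(V)=(-\Div V,\,V\ph).
\end{equation}
By the Leibniz rule, $J$ and $\lambda$ are $R$-linear for the module structure
\begin{equation}\label{eq:star}
r*(h,g)=\Bigl(rh-\sum_i\frac{\p r}{\p t_i}\,g_i,\;rg\Bigr)
\end{equation}
on $\A\oplus\A^p$. In particular, $H_J$ is an $R$-submodule of $H^2$.

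For a field $L\supset\F$ and $t\in L^p$, put $\A_t=L[x]/(\ph-t)$. The generic fibre $\A_K=\A\otimes_RK$ is of this form, and it is smooth. On the smooth locus of a two-dimensional fibre, $\pi_\ph$ is the inverse of the symplectic form
$$\omega=\frac{dx_1\we\dots\we dx_n}{d\ph_1\we\dots\we d\ph_p}.$$
A Casimir of $\A_t$ has zero differential there. So the Casimirs of a geometrically integral fibre are the constants.

\subsection{Cocycles of degree at most two}
In this paragraph and the next, $\ph$ is admissible. By (A1) it is surjective and equidimensional, hence faithfully flat. The points of $\Spec R$ with geometrically integral fibre form a constructible set \cite[9.7.7]{EGA}. This set contains all closed points, so it is all of $\Spec R$. The division argument in the next proof is the one used by Bonnet for relatively exact forms \cite{B1}.

\begin{lma}\label{lma:H1}
We have $H^0=R$, and the coefficients of $\pi_\ph$ have no common factor. Every Poisson vector field $V$ restricts to a derivation $\bar V$ of $R$, and $V\mapsto\bar V$ embeds $H^1$ in $\Der R$. In particular $\rho\leq p$, and $\rho=0$ if and only if $H^1=0$.
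\end{lma}

\begin{proof}
Let $\mathfrak q$ be a prime ideal of $R$. By flatness, $\A/\mathfrak q\A$ embeds in the fibre over $\mathfrak q$. Its Casimirs therefore lie in the field of fractions of $R/\mathfrak q$. By faithful flatness they lie in $R/\mathfrak q$. For $\mathfrak q=0$ this gives $H^0=R$, and Poisson vector fields preserve $H^0$.

A hypersurface on which $\pi_\ph$ vanishes meets each fibre in dimension at most one, by (A1). It must then dominate $\Spec R$, which contradicts the smoothness of the generic fibre.

Suppose that $\bar V=0$. Then $\iota_V\omega$ is a closed form on the generic fibre. By (A2), $rV=X_g$ with $g\in\A$ and $0\neq r\in R$. If $q$ is a prime factor of $r$, then $g$ is a Casimir modulo $q$. So $g=s+qg'$ with $s\in R$, and $(r/q)V=X_{g'}$. Repeating this shows that $V$ is Hamiltonian.
\end{proof}

Thus $K\otimes_RH^1$ is identified with a $K$-subspace $\mathfrak h\subset\Der_\F K$ of dimension $\rho$. It consists of the derivations which lift to Poisson vector fields of $\A_K$, so it is a Lie subalgebra.

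\begin{rem}\label{rem:period}
Let $V$ be any lift of $v\in\Der_\F K$ to $\A_K$. The Gauss--Manin derivative $\nabla_v\omega$ is the de Rham class of the Lie derivative $L_V\omega$. Every $1$-form on the generic fibre is $\iota_Y\omega$ for some field $Y$ tangent to it. So $\nabla_v\omega=0$ exactly when some $V-Y$ preserves $\omega$. Hence $\mathfrak h$ is the kernel of $v\mapsto\nabla_v\omega$, the differential of the period map. For regular Poisson manifolds this mechanism is found in \cite{Xu}.
\end{rem}

A local analogue of the first assertion below is proved in \cite{MZ}, for integrable forms with a small singular set.

\begin{lma}\label{lma:H2}
A $2$-cocycle $P$ is of the form $J(h,g)$ if and only if $P\we\pi_\ph=0$, and if and only if $P[\ph_i,\ph_j]=0$ for all $i,j$. If $\rho\leq1$, every $2$-cocycle is of this form.
\end{lma}

\begin{proof}
The first condition implies the second by (\ref{eq:contract}). The second implies the third, since $(P\we\pi_\ph)[\ph_i,\ph_j,\cdot\,,\cdot]=P[\ph_i,\ph_j]\,\pi_\ph$.

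For any cocycle $P$, the fields $V_i=P[\ph_i,\cdot]=\pm[P,\ph_i]$ are cocycles, and $\bar V_i(t_j)=P[\ph_i,\ph_j]$. If this matrix is zero, Lemma \ref{lma:H1} gives $V_i=-X_{g_i}$. Then $P-J(0,g)$ is annihilated by every $d\ph_i$, so it equals $h\pi_\ph$ with $h$ rational. The coefficients of $\pi_\ph$ are coprime, so $h\in\A$.

The matrix $(\bar V_i(t_j))$ is skew-symmetric, of rank at most $\rho$. It therefore vanishes if $\rho\leq1$.
\end{proof}

\subsection{The formal deformations of $\pi_\ph$}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(a) A Casimir $r(\ph)$ extends to the Casimir $r(\Phi)$ of $\chi\pi_\Phi$.

Suppose that the $\ph_i$ extend to Casimirs $\Phi_i$ of $\pi_*$. After inverting a non-zero coefficient of $\pi_\ph$, the $d\Phi_i$ and two of the $dx_j$ form a basis of the $1$-forms. The $4$-vector $\pi_*\we\pi_*$ is annihilated by all $d\Phi_i$, so it is zero.

Suppose that $\pi_*\we\pi_*=0$, and that $\pi_*\equiv\chi\pi_\Phi+\nu^mP$ modulo $\nu^{m+1}$. Then $P$ is a cocycle and $P\we\pi_\ph=0$, so $P=J(h,g)$. Replacing $(\chi,\Phi)$ by $(\chi+\nu^mh,\Phi+\nu^mg)$ removes $P$. By induction on $m$, the deformation $\pi_*$ is Jacobian.

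(b) If $\rho\leq1$, Lemma \ref{lma:H2} lets us run the same induction for every deformation, formal or of finite order. A Jacobian deformation of finite order extends, by lifting $\chi$ and $\Phi$.

Now let $\rho\geq2$. After renumbering the $t_j$, the space $\mathfrak h$ has a basis $(v_i)$ with $v_i(t_j)=\delta_{ij}$ for $i,j\leq\rho$. The element $[v_1,v_2]$ of $\mathfrak h$ kills $t_1,\dots,t_\rho$, so it is zero. Let $V_1,V_2$ be Poisson lifts of $v_1,v_2$ to $\A_K$. By (A2), $[V_1,V_2]=X_G$ for some $G\in\A_K$.

For $b\in\A_K[[\nu]]$, expand the cyclic sum $\sum\{\{\cdot\,,\cdot\},\cdot\}$ for the bracket $\pi_\ph+b\,V_1\we V_2$. Since $V_1$ and $V_2$ preserve $\pi_\ph$, the result is
$$\bigl(X_b-b^2[V_1,V_2]\bigr)\we V_1\we V_2 .$$
Choose $0\neq q\in R$ such that $qG$ and $qV_1\we V_2$ are polynomial. The series $b=\nu q/(1-\nu qG)$ satisfies $X_b=b^2X_G$. Hence
$$\pi_*=\pi_\ph+\frac{\nu q}{1-\nu qG}\;V_1\we V_2$$
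is a formal deformation with polynomial coefficients. (It is a coupling structure in the sense of \cite{Vo}.) It is not Jacobian, because $\pi_1[\ph_1,\ph_2]=q\neq0$.

(c) By (a), the set $\D$ of Jacobian deformations is stable under equivalence. With $H=H_J$, condition (D1) follows from Lemma \ref{lma:H2}, and (D2) from the multilinearity of (\ref{eq:family}). So Proposition \ref{prp:normal} applies. By Lemma \ref{lma:W}, the $W_m(\pi_*)$ form an increasing chain of $R$-submodules of $H_J$. This chain is stationary if $H_J$ is finitely generated, and zero if $\rho=0$.
\end{proof}

\subsection{The case of maps of isolated type}
Until the end of Paragraph \ref{par:res}, $\ph$ is of isolated type. We give $dx_j$ the degree $w_j$ and $\p/\p x_j$ the degree $-w_j$, so that $\pi_f$ has degree $\kappa$. The Euler field $e=\sum w_jx_j\,\p/\p x_j$ multiplies each homogeneous tensor by its degree.

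The graded ring $S$ is normal by Serre's criterion, hence a domain, and it remains so after any field extension. Put $\Sigma=\Spec S\setminus\{0\}$. Since $f$ is a regular sequence, the degree filtration of $\A_t$ has associated graded ring $S\otimes L$. This proves (A1). The next lemma gives (A2); it uses reduction to leading forms, as in \cite{B2}.

\begin{lma}\label{lma:exact}
Let $\alpha$ be a $1$-form on a smooth fibre $\Spec\A_t$, with $d\alpha=c\,\omega$ for some $c\in L$. Then $\alpha$ is exact, and so $c=0$.
\end{lma}

\begin{proof}
Represent $\alpha$ by a polynomial form of degree $m>0$, with leading part $\alpha_m$. Write $d\alpha_m\we df_1\we\dots\we df_p=G\,dx_1\we\dots\we dx_n$. Then $G\in\m$ is homogeneous of degree $m+\kappa$. If $m+\kappa\leq0$, then $G=0$. Otherwise $G$ vanishes in $S$, as we see by taking the part of degree $m+\kappa$ of the equation $d\alpha/\omega=c$.

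In both cases $\alpha_m$ is closed on $\Sigma$. By Cartan's formula, $\alpha_m-dg$ vanishes on $\Sigma$, where $g=\iota_e\alpha_m/m$. The resolution $0\to S^p\to S^n\to\Omega^1_S\to0$ shows that $\Omega^1_S$ has positive depth at the origin. Hence $\alpha_m-dg=\sum(f_i\beta_i+b_i\,df_i)$, with all terms of degree $m$. Subtracting $dg+\sum((\ph_i-t_i)\beta_i+b_i\,d\ph_i)$ lowers the degree, and changes $\alpha$ on the fibre by an exact form. We conclude by induction on $m$.
\end{proof}

Let $C_t^\bullet=\X^\bullet\otimes_RL$ be the Poisson complex of $\pi_\ph$ reduced modulo $(\ph-t)$. It is filtered by degree. Up to extension of scalars, its associated graded complex is $\bar C^\bullet=\X^\bullet/(f)\X^\bullet$, with differential $[\cdot\,,\pi_f]$. The following lemma is close to known descriptions of the derivations of $S$, such as \cite{Wa}.

\begin{lma}\label{lma:cone}
Let $V\in\bar C^1$ be homogeneous of degree $m$, with $[V,\pi_f]=u\pi_f$ and $u\in S$.
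\begin{enumerate}
\item[(a)] If $m\neq\kappa$ and $u=0$, then $V$ is Hamiltonian.
\item[(b)] If $m=\kappa$, then $u=0$ and $V\in S_\kappa\,e$.
\end{enumerate}
\end{lma}

\begin{proof}
We may assume that $\F$ is algebraically closed. Contracting with $df_i$ shows that $Vf_i$ is a Casimir of $S$. It lies in $\m S$, so it is zero, and $V$ is tangent to $\Sigma$. Put $\alpha=\iota_V\omega$ and $c=\iota_e\alpha$. By normality $c\in S_{m-\kappa}$. We have $d\alpha=-u\omega$, so Cartan's formula reads
$$(m-\kappa)\,\alpha=dc-u\,\iota_e\omega .$$
This proves (a). If $m=\kappa$, then $c$ is constant and hence $u=0$.

In that case, take a non-zero $s\in S_l$ with $l>0$. The form $c\,ds/s-l\alpha$ has degree $0$ and is killed by $\iota_e$. So it is the pull-back of a rational form on the smooth projective curve $\Proj S$. Each residue of that form is $c$ times a non-negative rational number, which is positive at the zeros of $s$. The residue theorem gives $c=0$. Thus $V\we e=0$. As $e$ has no zero on $\Sigma$, normality gives $V\in S_\kappa\,e$.
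\end{proof}

Let $\epsilon_1,\dots,\epsilon_p$ be the standard basis of $\A^p$, with $\deg\epsilon_i=-d_i$. The Tjurina module
$$T=\A^p\big/\bigl((f)\A^p+\{Vf\mid V\in\X^1\}\bigr)$$
is graded, of finite dimension $\tau$, and $T/\m T=\F^p$. Choose homogeneous $g^{(j)}\in\m\A^p$ representing a basis of $\m T$, and homogeneous $h^{(k)}\in\A$ representing a basis of $S_\kappa$.

\begin{prp}\label{prp:gens}
The $\tau-p+\dim S_\kappa$ classes of the $J(0,g^{(j)})$ and the $J(h^{(k)},0)$ generate $H_J$ over $R$. They form a basis if $S_\kappa=0$, and also if $\ph=f$ and $\kappa=0$.
\end{prp}

\begin{proof}
We show that the cokernel of $\lambda$ is generated, for the action (\ref{eq:star}), by the $(0,g^{(j)})$, the $(h^{(k)},0)$ and the $(0,\epsilon_i)$. This suffices, since $J(0,\epsilon_i)=0$.

First let $\ph=f$, and compute modulo the image of $\lambda$ and the images of the $t_i*{}$. Then
$$(f_iu,0)\equiv0,\qquad(0,f_ig)\equiv(g_i,0),\qquad(0,Vf)\equiv(\Div V,0).$$
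For $u$ homogeneous of degree $m$, we also have
\begin{equation}\label{eq:euler}
\lambda(ue)=\bigl((\kappa-m)u,0\bigr)+\sum_id_i\,t_i*(0,u\epsilon_i),
\end{equation}
so $(u,0)\equiv0$ if $m\neq\kappa$. The listed elements therefore span the quotient, and the graded Nakayama lemma applies. Replacing $f$ by $\ph$ changes $\lambda$ and $*$ only by terms of lower degree. The general case follows by induction on the degree.

Under either additional hypothesis, Lemma \ref{lma:cone} shows that every homogeneous cocycle of $\bar C^1$ is the leading part of a cocycle of $C^1_t$. Suppose that a non-trivial $K$-linear combination of our cocycles equals $[V,\pi_\ph]$ in $C_t^2$, where $t$ is the generic point. Take $V$ of minimal degree. Unless $V=0$, its leading part is then not a cocycle. Taking leading parts, we obtain a relation
$$J(h,g)=[V',\pi_f]\quad\text{in }\bar C^2\otimes K.$$
Here $J$ is formed with $f$, and $(h,g)\neq0$ is a homogeneous combination of the $(h^{(k)},0)$ and $(0,g^{(j)})$. By (\ref{eq:contract}) and (\ref{eq:lambda}), each $g_i-V'f_i$ is a Casimir of $S\otimes K$. It has no constant term, so it vanishes. Thus $g$ is zero in $T\otimes K$, and so $g=0$. Lemma \ref{lma:cone}(b) then gives $h=0$, a contradiction.
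\end{proof}

Together with Theorem \ref{thm:A}(c), this proves Theorem \ref{thm:B}(a).

\subsection{The corank of the period map}
Theorem \ref{thm:B}(b) follows from Theorem \ref{thm:A}(b) and the next proposition. For $n\leq4$, use its part (a) if $\kappa\neq0$, and $\dim S_0=1$ if $\kappa=0$.

\begin{prp}\label{prp:corank}
We have $\rho(\ph)\leq\rho(f)\leq\dim S_\kappa$. Moreover:
\begin{enumerate}
\item[(a)] if $\kappa\neq0$, then $\rho(f)\leq p-1$;
\item[(b)] if $\gcd(d_1,\dots,d_p)$ does not divide $\kappa$, then $\rho(f)=0$;
\item[(c)] if $d_1<\dots<d_p$ and $f^{-1}(0,\dots,0,1)$ is smooth, then $\rho(f)\leq1$;
\item[(d)] if all $w_j=1$ and $\kappa\neq0$, then $\rho(f)=0$ for $f$ in a non-empty Zariski open subset of the space of forms of degrees $d_1,\dots,d_p$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $Z_t$ be the space of cocycles of degree at most $\kappa$ in $C_t^1$. The Casimirs of $S$ are constant, so a non-zero Hamiltonian field in $C^1_t$ or $\bar C^1$ has degree greater than $\kappa$. Applying Lemma \ref{lma:cone} to leading parts, we get two facts:
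\begin{itemize}
\item the map $Z_t\to H^1(C_t)$ is bijective;
\item taking the part of degree $\kappa$ embeds $Z_t$ in $S_\kappa\,e\otimes L$.
\end{itemize}
At the generic point, this gives $\rho(\ph)=\dim Z_t\leq\dim S_\kappa$.

Let $(\ph,t)$ vary, with fixed weights and degrees. The filtered pieces of $C_t^\bullet$ have constant dimension, so $Z_t$ is the kernel of a map of vector bundles. Hence $\dim Z_t$ is upper semicontinuous, and so is $\rho(\ph)=\min_t\dim Z_t$. Rescaling the variables and the $\ph_i$ degenerates $\ph$ to $f$. Therefore $\rho(\ph)\leq\rho(f)$. From now on $\ph=f$.

(a) If $\rho=p$, some Poisson vector field $V$ of $\A_K$ agrees with $e$ on $K$. Then $Y=e-V$ is tangent to the generic fibre, and $d\iota_Y\omega=-\kappa\omega$. This contradicts Lemma \ref{lma:exact}.

(b), (c) Let $\zeta$ be a primitive $q$-th root of unity, acting through the weights. Suppose that it fixes a point $t\in\overline\F^{\,p}$ with smooth fibre. By the embedding above, $\zeta$ acts on $Z_t$ by the scalar $\zeta^\kappa$. For $V\in Z_t$, each $Vf_i$ is a Casimir of $\A_t$, hence a constant. It is multiplied by $\zeta^{\kappa+d_i}$, so it vanishes unless $q$ divides $\kappa+d_i$. If all $Vf_i$ vanish, then $V$ is Hamiltonian by Lemma \ref{lma:exact}, so $V=0$. Thus
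$$\rho\leq\#\{i\mid q\text{ divides }\kappa+d_i\}.$$
For (b), take $q=\gcd(d_i)$ and $t$ general. For (c), take $q=d_p$ and $t=(0,\dots,0,1)$.

(d) The condition $\rho=0$ is open and defined over $\mathbf Q$, so one complex example suffices. Let $l=d_p$ be the largest degree. By (a) and (b), we may assume that $p\geq2$, and that $p\geq4$ if $l=2$.

Consider a compact $2$-cycle in a fibre of $f$, along which $f$ is a submersion. The integral of $\omega$ over it extends to a holomorphic function of $t$ and of the coefficients of $f$, which we call a period. The flow of a Poisson vector field $V$ preserves $\omega$, so $\bar V$ kills all periods. Hence $\rho=0$ as soon as $p$ periods have independent differentials in $t$ at some point. This property persists under small changes of $f$, and the maps of isolated type are dense. It is therefore enough to check it for one $f$, which need not be of isolated type.

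In coordinates $s_1,\dots,s_{p-1},x,y,z$, take $f_i=s_i^{d_i}$ for $i<p$, and $f_p=s_1^{l-2}xy+G(s,z)$, where
$$G=\begin{cases}
s_1^{l-3}z^3+s_1^{l-1}(z+s_2+\dots+s_{p-1})&\text{if }l\geq3,\\
z^2+\sum_{i<j}s_is_j&\text{if }l=2.
\end{cases}$$
A general fibre is a disjoint union of surfaces $s_1^{l-2}xy=t_p-G(s,z)$, one for each solution $s$ of the equations $s_i^{d_i}=t_i$. On them $\omega=M(s)^{-1}\,dx/x\we dz$, where $M$ is a constant times a monomial. Over a path joining two roots $z',z''$ of $G=t_p$, the circles $|x|=|y|$ sweep out a sphere. Its period is a non-zero constant times $(z'-z'')/M(s)$.

These periods are algebraic functions of $t$, homogeneous of degree $-\kappa\neq0$. So it suffices to show that their ratios generate a field of transcendence degree $p-1$.

If $l\geq3$, the equation $G=t_p$ reads
$$Z^3+Z=b(s),\qquad Z=\frac z{s_1},\qquad b(s)=\frac{t_p}{s_1^l}-\frac{s_2+\dots+s_{p-1}}{s_1}.$$
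The ratio $(Z'-Z'')/(Z'-Z''')$ formed from its three roots is a non-constant algebraic function of $b(s)$. Hence every $b(s)$ is algebraic over our field. Multiplying one $s_i$, with $i\geq2$, by a non-trivial $d_i$-th root of unity shows the same for $s_i/s_1$, and then for $t_p/s_1^l$. These $p-1$ functions are independent.

If $l=2$, the field contains the ratios of the functions $t_p-\sum_{i<j}\varepsilon_i\varepsilon_js_is_j$, for all signs $\varepsilon_i=\pm1$. By independence of characters, it contains all $s_is_j/t_p$ with $i\neq j$. Since $p-1\geq3$, it contains the $p-1$ independent functions $s_i^2/t_p$.
\end{proof}

\begin{rem}
For $n=3$, the condition $\kappa\neq0$ forces $H^1=0$. For $n=4$ it does not. Put $y_i=x_i^4$, $f_1=\sum y_i$ and $f_2=\sum\gamma_iy_i$, with distinct constants $\gamma_i$, so that $\kappa=4$. Let
$$\ell_i=t_2-\gamma_it_1,\qquad\Delta=\ell_1\ell_2\ell_3\ell_4,\qquad v=v_1\p_{t_1}+v_2\p_{t_2}=\Delta_{t_2}\p_{t_1}-\Delta_{t_1}\p_{t_2}.$$
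The $b_i=v(\ell_i)/\ell_i$ are quadratic forms in $t$, with sum zero. We have $\sum\ell_ib_iy_i=t_1v_2-t_2v_1$. As $f_1,f_2$ are coprime, there is a $c\in\A$ with
$$ct_1=v_1+\sum b_iy_i,\qquad ct_2=v_2+\sum\gamma_ib_iy_i .$$
The field $V=\frac14\sum(c-b_i)x_i\,\p/\p x_i$ satisfies $Vf_j=v_j$. Its divergence is $3c-\sum y_iD_ib_i$, where $D_i=\p_{t_1}+\gamma_i\p_{t_2}$. Euler's formula gives $t_1D_ib_i=3b_i-\p_{t_2}(v_2-\gamma_iv_1)$. Using $\Div v=0$, we get $t_1\sum y_iD_ib_i=3ct_1$, so $\Div V=0$. By (\ref{eq:lambda}), $V$ is a Poisson vector field. Hence $\rho=1$.
\end{rem}

\subsection{The case where the degrees and the weights have the same sum}\label{par:res}

\begin{proof}[Proof of Theorem \ref{thm:B}(c)]
Let $\ph=f$ and $\kappa=0$. Then $\rho\leq1$, and $e$ is a Poisson vector field with $\bar e=\sum d_it_i\,\p/\p t_i$. For any Poisson vector field $V$, the derivation $\bar V$ is therefore a $K$-multiple of $\bar e$. It is even an $R$-multiple. For $p\geq2$ this holds because the $t_i$ are coprime, and for $p=1$ because $Vf\in\m$. So $H^1=R\cl(e)$. By Proposition \ref{prp:gens}, $H^2=H_J$ is free, with basis $\theta_0=\cl(\pi_f)$ and $\theta_j=\cl J(0,g^{(j)})$.

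If all $a_m$ have degree $0$, then $[e,\pi_*^\ba]=0$, and all $W_m$ vanish by Proposition \ref{prp:rankone}(a). Otherwise let $a_N$ be the first term which is not of degree $0$. Then
$$[e,\pi_*^\ba]\equiv\nu^N[e,J\sigma(a_N)]\pmod{\nu^{N+1}}.$$
The class $\vartheta$ of this coefficient is obtained from $a_N$ by multiplying each monomial by its degree, so $\vartheta\neq0$. By Proposition \ref{prp:rankone}(b), $W_m=0$ for $m\leq N$ and $W_m=R\vartheta$ for $m>N$. By the division algorithm, the monomials not divisible by the leading monomial of $\vartheta$ span a complement of $R\vartheta$. With this choice of complements, the reduced sequences are those of the statement.
\end{proof}

\begin{rem}
For $n=3$, the rule can be read on the constants of \cite[Proposition 3.3]{P2}. The family there is $\chi\pi_\Phi$ with
$$\chi=1+\sum c^m_{l,j}\,\ph^lu_j\,\nu^m,\qquad\Phi=\ph+\sum_{j\geq1}\bar c^{\,m}_j\,u_j\,\nu^m,$$
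where $u_0=1,u_1,\dots$ is a homogeneous basis of the Milnor algebra. At each order $m$, arrange the constants in rows:
$$\text{row }0:\ (c^m_{0,0},c^m_{1,0},\dots),\qquad
\text{row }j\geq1:\ (\bar c^{\,m}_j,c^m_{0,j},c^m_{1,j},\dots).$$
By (\ref{eq:euler}), the entries of row $j$ are non-zero multiples of the coefficients of $\theta_j,t\theta_j,t^2\theta_j,\dots$ in $a_m$. Call an entry \emph{active} if it is non-zero and is neither $c^m_{0,0}$ nor a $\bar c^{\,m}_j$ with $\deg u_j=\deg\ph$. If there are active entries, take the first order $N$ which has one, the first row which has one at that order, and the last active position in that row. Require that, at every order $m>N$, this row vanishes from that position on. This removes exactly the repetitions.
\end{rem}

\subsection{The case of arbitrary singularities in dimension three}
Let $n=3$, and identify bivectors with polynomial $1$-forms. Then $\pi_\ph=d\ph$, and the Jacobi identity for $\alpha$ is $\alpha\we d\alpha=0$. The $2$-cocycles and the image of $J$ are
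$$Z=\{\alpha\in\Omega^1\mid d\ph\we d\alpha=0\},\qquad Z_J=\A\,d\ph+d\A .$$
Put $M=Z/Z_J$. Condition (iii) says that $M=0$. The space $M\otimes_RK$ is the first de Rham cohomology of the generic fibre, so it has finite dimension.

\begin{proof}[Proof of Theorem \ref{thm:C}]
All the conditions are insensitive to field extension, so let $\F=\overline\F$. Since $\rho\leq p=1$, Theorem \ref{thm:A} shows that (i) implies (iii). Clearly (iii) implies (iv).

(iii)$\Rightarrow$(ii). Condition (A2) holds because $M\otimes_RK=0$. If the generic fibre is not geometrically connected, then $\ph=q(\psi)$ with $\psi\in\A$ and $\deg q\geq2$, by the Bertini--Krull theorem \cite{Sc}. The forms $x_i\,d\psi$ lie in $Z$, hence in $Z_J$. So $q'(\psi)$ divides every $dx_i\we d\psi$, which is impossible for reasons of degree.

(ii)$\Rightarrow$(i). Let $\psi$ be a factor of $\ph-c$, with $c\in\F$. It is a unit of $\A_K$, and $d\psi/\psi$ is exact by (A2). So this form has no residues on a normal compactification of the generic fibre. Hence $\psi$ has neither zeros nor poles there, and $\psi\in K$. By B\'ezout's identity, $K\cap\A=R$. All factors of $\ph-c$ thus lie in $R$, so $\ph-c$ is irreducible.

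(iv)$\Rightarrow$(iii), for $\ph$ weight homogeneous of degree $l$. The deformation $d\ph+\nu\alpha$ extends to the second order exactly when $\alpha\we d\alpha\in d\ph\we d\Omega^1$. Applying this to $\alpha$ and to $\alpha+dg$ gives
\begin{equation}\label{eq:obs}
dg\we d\alpha\in d\ph\we d\Omega^1\qquad\text{for all }g\in\A,\ \alpha\in Z .
\end{equation}

We first show that the coefficients of $d\ph$ are coprime. Suppose that $d\ph=\psi^k\eta$, where $\psi$ is irreducible, $k\geq1$, and $\psi$ does not divide $\eta$. Every $h\eta$ lies in $Z$. Applying (\ref{eq:obs}) to $\eta$ and $h\eta$, we find that $\psi$ divides $dg\we dh\we\eta$ for all $g,h$. So $\psi$ divides $\eta$, a contradiction. In particular, $\ph$ is square free.

Next, $\ph$ acts injectively on $M$. Indeed, let $\ph\alpha=dg+h\,d\ph$, with all terms homogeneous. Then $g$ is constant on each component of the surface $\ph=0$, and vanishes at the origin. So $g=\ph g'$ and $\ph(\alpha-dg')=(h+g')\,d\ph$. By coprimality $\ph$ divides $h+g'$, and $\alpha\in Z_J$. The graded module $M$ is therefore free, and $M/\ph M$ has finite dimension.

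Let $E$ be the image of the map $Z\to\Omega^2/(d\ph\we\Omega^1)$ given by $\alpha\mapsto d\alpha$. This map kills $Z_J$. It also kills $\ph Z$, because $l\ph\,d\alpha=d\ph\we\iota_ed\alpha$ for $\alpha\in Z$. So $E$ has finite dimension. Moreover, $E$ is an $\A$-submodule. Indeed, write $dg\we d\alpha=d\ph\we d\beta$ by (\ref{eq:obs}). Then $g\,d\alpha+d\ph\we\beta$ is closed, and any primitive of it lies in $Z$.

By coprimality, the sequence $0\to\A\to\Omega^1\to\Omega^2$ given by $d\ph\we{}$ is exact. Hence $\Omega^2/(d\ph\we\Omega^1)$ has projective dimension at most $2$, and has no non-zero submodule of finite length. Thus $E=0$.

Finally, let $\alpha\in Z$ be homogeneous of degree $m>0$. As $E=0$, we have $d\alpha=d\ph\we\beta$. Differentiating shows that $\beta\in Z$. Cartan's formula gives
$$m\alpha=d\iota_e\alpha+l\ph\beta-(\iota_e\beta)\,d\ph .$$
So $M=\ph M$, and therefore $M=0$.
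\end{proof}

\begin{rem}
For a homogeneous $\ph$ over $\C$, condition (ii) says that the Milnor fibre is connected, with first Betti number zero. This holds for every irreducible nodal plane curve. For a sextic whose singularities are six ordinary cusps, it holds exactly when the cusps do not lie on a conic (Zariski; see \cite[Chapter 6]{Di}). So unobstructedness depends on the position of the singular points of the curve, and not only on their types.
\end{rem}

\section{Final remarks}
\begin{enumerate}
\item The condition $f_i\in\m^2$ cannot be dropped from Theorem \ref{thm:B}(b). The map $(x_1^3+x_2^3+x_3^3,\,x_4)$ is admissible. The Poisson vector fields $\sum_{j\leq3}x_j\,\p/\p x_j$ and $\p/\p x_4$ show that it has $\rho=2$.
\item We do not know whether $\rho\leq1$ for every map of isolated type when $n\geq5$. When $\rho\geq2$, we classify only the deformations with $\pi_*\we\pi_*=0$. The others can be very complicated. For $\ph=(x_3,\dots,x_n)$, they include $\pi_\ph+\nu\beta$ for every Poisson structure $\beta$ in the variables $x_3,\dots,x_n$.
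\item If $\rho>0$ and $H_J$ is not finitely generated, Theorem \ref{thm:A}(c) classifies the Jacobian deformations up to equivalence at every finite order. We have not decided whether this coincides with formal equivalence.
\end{enumerate}

\end{document}
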